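\documentclass[a4paper,11pt]{article}
\usepackage[a4paper,total={6.45in,9.7in}]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{teo*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\spe}{\operatorname{sp}}
\newcommand{\Sk}{\operatorname{Sk}}

\begin{document}

\begin{center}
\textbf{\Large Symmetric quivers and the classical limit\\[1mm] of quantum cluster algebras}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
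\end{center}

\begin{abstract}
\noindent A quantum cluster algebra $\A_v$ is commonly regarded as a deformation of the cluster algebra $\A$ with the same exchange matrix. We show that in general it is not one. For a symmetric quiver with five vertices, and for all coefficients and all quantizations, $\A$ is not closed under the compatible Poisson bracket and the classical limit $\A_v/(v-1)\A_v$ is noncommutative. The reason is that all elements of degree zero in the coefficient-free algebra are self-dual. We also find a noncommutative classical limit for the sphere with four holes, with frozen variables not inverted. In that case $\A_v$ and $\A$ have different Hilbert series.
\end{abstract}

\tableofcontents

\section{Introduction}

A \emph{symmetric quiver} is a quiver with an involution $\sigma$ that reverses all arrows \cite{DW}. Ciliberti \cite{Ci} realized the cluster variables of types $B$ and $C$ by orthogonal and symplectic representations of symmetric quivers of type $A$, and proposed to apply symmetric quivers to wider classes of cluster algebras. Any attempt to categorify cluster algebras in general meets a prior question: which of the structures attached to a seed are carried by the cluster algebra itself? Two basic such structures are the Poisson bracket of Gekhtman, Shapiro and Vainshtein \cite{GSV} and the quantization of Berenstein and Zelevinsky \cite{BZ}. In this paper we use a symmetric quiver to show that a cluster algebra need not carry either of them.

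Let $\A_v$ be a quantum cluster algebra over $\Z[v^{\pm1}]$, and let $\A$ be the corresponding cluster algebra. Setting $v=1$ defines a surjection
\begin{equation}\label{eq:limit}
\A_v/(v-1)\A_v\longrightarrow \A .
\end{equation}
We call its source the \emph{classical limit} of $\A_v$. To say that $\A_v$ is a deformation of $\A$ is to say that \eqref{eq:limit} is injective. Geiss, Leclerc and Schr\"oer \cite{GLS} proved that $\A_v$ is a flat deformation of $\A$ when $\A$ equals its upper cluster algebra and has a grading with finite-dimensional components. As far as we know, the general case has remained open.

Our starting point is the quiver
\begin{equation}\label{eq:Q}
Q:\qquad 1\rightrightarrows 2\rightrightarrows 3\rightrightarrows 1,\qquad 2\to4\to1,\qquad 1\to5\to2 .
\end{equation}
It is symmetric, with $\sigma$ exchanging $1$ and $2$ and fixing the other vertices. We grade its coefficient-free cluster algebra $\A(Q)$ by giving $x_1,x_2,x_3$ degree $1$ and $x_4,x_5$ degree $0$. Although $Q$ has infinitely many cluster variables, the component of degree zero can be computed exactly.

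\begin{teo*}[\ref{thm:zero}]
The component of degree zero of $\A(Q)$ is generated by $x_4$, $x_5$ and two further cluster variables $z_4$, $z_5$. All its elements are fixed by $\sigma$.
\end{teo*}

Reversing the arrows of a quiver changes the sign of its Poisson bracket. One therefore expects the bracket of two self-dual elements to be anti-self-dual, up to a multiple of their product. This leads to our main result.

\begin{teo*}[\ref{thm:main}]
Let $\A_v$ be any quantum cluster algebra with mutable quiver $Q$, with arbitrary frozen variables, inverted or not. Then $\A$ is not closed under the compatible Poisson bracket, and the classical limit of $\A_v$ is noncommutative. In particular \eqref{eq:limit} is not injective. The same holds for every quiver containing $Q$ as a full subquiver, with principal coefficients that are not inverted.
\end{teo*}

The failure persists after tensoring with $\Q$. It cannot be repaired by changing the definition of $\A_v$: the algebra $\A$ has no flat deformation in which the initial variables quasi-commute as prescribed by the quantum seed (Corollary \ref{cor:flat}). It also excludes a monoidal categorification of $\A_v$ of the kind constructed in \cite{KKKO} (Remark \ref{rem:cat}).

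The quiver $Q$ contains the Markov quiver, so one might hope that better behaved quivers are free of this phenomenon. They are not, if the frozen variables are left uninverted.

\begin{teo*}[\ref{thm:surface}]
There is a quantum cluster algebra $\A_v$, associated with a marked sphere with four boundary components and one lamination, whose classical limit is noncommutative. It is $\Z_{\ge0}$-graded with components of finite rank, and its Hilbert series differs from that of $\A$.
\end{teo*}

Hence the hypothesis on the upper cluster algebra cannot be removed from the theorem of \cite{GLS}.

For many families the expected behaviour is known, through an equality with the quantum upper cluster algebra or through an explicit basis. See \cite{BZ} for acyclic seeds, \cite{M2} for surfaces with inverted boundary arcs, and \cite{GY,Qin} for algebras from Lie theory. Our results concern the ordinary cluster algebra only. The upper cluster algebra is always closed under the bracket, because the bracket preserves the Laurent ring of every seed. We do not know whether five is the smallest possible rank when the frozen variables are inverted.

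Several ingredients of the proofs are borrowed. The grading of the Markov quiver was used in \cite{BFZ} to separate a cluster algebra from its upper cluster algebra. The idea of obstructing mutation sequences by a subquiver is Muller's \cite{M1}, and we apply it in the form given by Cao and Li \cite{CL}. The variable $z_4$ is one of the two regular cluster variables of type $A_2^{(1)}$, studied in \cite{CI}. The last section uses the skein algebra of \cite{M2}, the laminated lambda lengths of \cite{FT}, and Turaev's principle \cite{Tu} that Poisson brackets of curves are first-order terms of skein commutators.

The paper is organized as follows. Section \ref{s:background} fixes notation and states the results that we quote. In Section \ref{s:zero} we determine the degree zero component of $\A(Q)$. Section \ref{s:limit} contains the main theorem and its consequences for deformations and categorification. Section \ref{s:surface} treats surfaces.

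\section{Background}\label{s:background}

\subsection{Cluster algebras of geometric type}

Let $\tilde B=(b_{ij})$ be an $m\times n$ integer matrix whose top $n\times n$ block $B$ is skew-symmetric. The \emph{mutable quiver} has vertices $1,\dots,n$, and $b_{ij}$ arrows $i\to j$ whenever $b_{ij}>0$. The initial variables are $x_1,\dots,x_m$, and the last $m-n$ of them are frozen. The exchange relation at $k$ is
\[
x_kx_k'=\prod_{b_{ik}>0}x_i^{b_{ik}}+\prod_{b_{ik}<0}x_i^{-b_{ik}} .
\]
The cluster algebra $\A$ is the subring of $\T=\Z[x_1^{\pm1},\dots,x_m^{\pm1}]$ generated by the cluster variables, the frozen variables, and the inverses of a chosen subset of the frozen variables. If $m=n$, we call $\A$ \emph{coefficient-free}. If $\tilde B$ is $B$ on top of the identity matrix, we speak of \emph{principal coefficients} and write $y_1,\dots,y_n$ for the frozen variables. A \emph{cluster monomial} is a monomial in the mutable variables of one seed.

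Put $\hat y_k=\prod_{i\le m}x_i^{b_{ik}}$. Every cluster monomial $u$ has a $g$-vector $g\in\Z^n$ and an $F$-polynomial $F$, both independent of the frozen part, and
\begin{equation}\label{eq:sep}
u=c\,x^{g}F(\hat y_1,\dots,\hat y_n),
\end{equation}
where $c$ is a Laurent monomial in the frozen variables \cite[Corollary 6.3]{FZ}. With principal coefficients $c=1$. The polynomial $F$ depends only on the full subquiver on the vertices at which one has mutated. Under mutation at $k$ we have $\hat y_k'=\hat y_k^{-1}$ and
\begin{equation}\label{eq:ymut}
\hat y_j'=\hat y_j\,\hat y_k^{\max(b_{kj},0)}(1+\hat y_k)^{-b_{kj}}\qquad(j\ne k),
\end{equation}
see \cite[Proposition 3.9]{FZ}.

Suppose that $\A$ is coefficient-free and that $\T$ is graded so that every $\hat y_k$ has degree $0$. By \eqref{eq:ymut} the same is then true in every seed. By \eqref{eq:sep} every cluster monomial $u$ is homogeneous, and for each seed $t$
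\begin{equation}\label{eq:deg}
\deg u=\sum_i g^t_i\,\deg x_{i;t},
\end{equation}
where $x_{i;t}$ are the variables of $t$ and $g^t$ is the $g$-vector of $u$ with respect to $t$.

\begin{theorem}\label{thm:known}
Let $u$ be a cluster monomial with $g$-vector $g$ and $F$-polynomial $F$, and let $I$ be a set of mutable vertices.
\begin{itemize}
\item[(i)] {\rm(\cite{DWZ}, \cite[Section 3]{CL})} The monomial $u$ is determined by $g$.
\item[(ii)] {\rm(\cite[Section 4]{CL})} The restriction $g|_I$ is the $g$-vector of a cluster monomial $u_I$ of the full subquiver on $I$.
\item[(iii)] {\rm(\cite[Section 3]{Qin})} The $F$-polynomial of $u_I$ is obtained from $F$ by setting $y_j=0$ for all $j\notin I$.
\end{itemize}
\end{theorem}

Part (iii) will be needed only for the statement about quivers that properly contain $Q$.

\subsection{Quantization and the Poisson bracket}

We follow \cite{BZ}, writing $v$ for $q^{1/2}$. A skew-symmetric $m\times m$ integer matrix $\Lambda$ is \emph{compatible} with $\tilde B$ if $\tilde B^T\Lambda=(D\ \ 0)$, where $D$ is diagonal with positive diagonal entries. Then $DB$ is skew-symmetric, so the diagonal of $D$ is constant on each connected component of the mutable quiver. A compatible matrix exists whenever $\tilde B$ has rank $n$. Write $\Lambda(h,h')=h^T\Lambda h'$. The \emph{compatible Poisson bracket} on $\T$ is
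\[
\{x^h,x^{h'}\}=\Lambda(h,h')\,x^{h+h'} .
\]

The quantum torus $\T_v$ is the free $\Z[v^{\pm1}]$-module with basis $X^h$, $h\in\Z^m$, and product $X^hX^{h'}=v^{\Lambda(h,h')}X^{h+h'}$. The quantum cluster variables lie in $\T_v$. Together with the frozen variables and the same choice of inverses as for $\A$, they generate the quantum cluster algebra $\A_v$.

Let $\spe\colon\T_v\to\T$ be the ring homomorphism given by $v\mapsto1$ and $X^h\mapsto x^h$. It turns quantum exchange relations into classical ones. It therefore sends each quantum cluster variable to the corresponding cluster variable, and it induces the surjection \eqref{eq:limit}.

\begin{lemma}\label{lem:semi}
Let $U,V\in\A_v$ and let $k$ be an integer. If $k(UV-VU)\in(v-1)\A_v$, then $2k\{\spe U,\spe V\}\in\A$.
\end{lemma}

\begin{proof}
The Laurent polynomial $(v^{r}-v^{-r})/(v-1)$ takes the value $2r$ at $v=1$. By bilinearity, $UV-VU=(v-1)H$ with $H\in\T_v$ and $\spe H=2\{\spe U,\spe V\}$. Since $\T_v$ is a free $\Z[v^{\pm1}]$-module, the hypothesis means that $kH\in\A_v$. Now apply $\spe$.
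\end{proof}

\subsection{Symmetric quivers}

The involution $\sigma$ of a symmetric quiver satisfies $b_{\sigma(i)\sigma(j)}=-b_{ij}$. We let it act on Laurent polynomials by $x_i\mapsto x_{\sigma(i)}$. A quiver and its opposite have the same coefficient-free cluster algebra, so $\sigma$ is an automorphism of that algebra. We say that a Laurent polynomial is \emph{self-dual} if $\sigma$ fixes it.

\section{The degree zero component for a symmetric quiver}\label{s:zero}

Let $Q$ be the quiver \eqref{eq:Q}, with $\sigma=(1\,2)$. In the coefficient-free algebra $\A(Q)$ we have
\begin{equation}\label{eq:yhat}
\hat y_1=\frac{x_3^2x_4}{x_2^2x_5},\qquad
\hat y_2=\frac{x_1^2x_5}{x_3^2x_4},\qquad
\hat y_3=\frac{x_2^2}{x_1^2},\qquad
\hat y_4=\frac{x_2}{x_1},\qquad
\hat y_5=\frac{x_1}{x_2}.
\end{equation}
These monomials have degree $0$ for two gradings. The first, written $\deg$, is the degree in $x_1,x_2,x_3$. The second, written $\operatorname{Deg}$, is the total degree in all five variables. We denote by $\A(Q)_0$ the component of $\A(Q)$ on which $\deg$ is zero.

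\begin{definition}
Let $z_4$ be the last cluster variable produced by mutating at $4,1,2$, in this order. Let $z_5$ be the last one produced by mutating at $3,5,2,1$, in this order. We use the same names for any choice of frozen variables.
\end{definition}

\begin{theorem}\label{thm:zero}
We have $\A(Q)_0=\Z[x_4,x_5,z_4,z_5]$, where
\begin{equation}\label{eq:z}
z_4=\frac{x_5(x_1+x_2)^2+x_4x_3^2}{x_1x_2x_4},\qquad
z_5=\frac{x_4x_3^2(x_1+x_2)^2+x_5(x_1^2+x_2^2)^2}{x_1x_2x_3^2x_5}.
\end{equation}
In particular, every element of $\A(Q)_0$ is self-dual.
\end{theorem}

\begin{example}\label{ex:split}
Put $S=x_5(x_1^2+x_2^2)+x_4x_3^2$, and let $\ell_1=S/(x_2x_3)$ and $\ell_2=\sigma(\ell_1)=S/(x_1x_3)$. The elements
\[
P=x_4z_4-2x_5=\frac{S}{x_1x_2},\qquad P'=x_5z_5-2x_4=\frac{(x_1^2+x_2^2)S}{x_1x_2x_3^2}
\]
of $\A(Q)_0$ satisfy
\[
PP'=\ell_1^2+\ell_2^2,\qquad x_4P+x_5P'=\ell_1\ell_2 .
\]
The first identity writes a self-dual element as the sum of an element and its dual, in analogy with the symmetric representations of split type in \cite{DW,Ci}. By Theorem \ref{thm:zero}, neither summand belongs to $\A(Q)$. The two identities also show that $\ell_1$ is integral over $\A(Q)$, so this cluster algebra is not integrally closed.
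\end{example}

The proof of Theorem \ref{thm:zero} rests on three lemmas. We call three vertices a \emph{Markov triangle} if their full subquiver is an oriented triangle of double arrows.

\begin{lemma}\label{lem:markov}
Let $\Delta$ be a Markov triangle in the quiver of a seed $t$. For every cluster monomial we have $\sum_{i\in\Delta}g^t_i\ge0$, with equality only if $g^t|_\Delta=0$.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:known}(ii), $g^t|_\Delta$ is the $g$-vector of a cluster monomial $u_\Delta$ of the quiver on $\Delta$. Every mutation of this quiver reverses its arrows, and all its exchange relations have the form $x_ix_i'=x_j^2+x_k^2$. Its cluster variables therefore all have total degree $1$. By \eqref{eq:deg}, the sum in question is the number of factors of $u_\Delta$.
\end{proof}

\begin{lemma}\label{lem:seed}
The formulas \eqref{eq:z} hold. The variables $z_4,x_5$ lie in a common cluster, and so do $z_5,x_4$. Moreover, there is a seed $t$ of $\A(Q)$ in which $\{1,3,5\}$ is a Markov triangle and $\operatorname{Deg}x_{i;t}$ equals $1,0,1,0,1$ for $i=1,\dots,5$.
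\end{lemma}

\begin{proof}
The successive quivers and exchange relations are as follows.
\[
\begin{array}{lll}
\mu_4: & 1\to2,\ \ 1\to4\to2,\ \ 1\to5\to2,\ \ 2\rightrightarrows3\rightrightarrows1; & x_4x_4'=x_1+x_2,\\[1mm]
\mu_1: & 4\to2\to1,\ \ 5\to2,\ \ 4\to1,\ \ 5\to1,\ \ 1\rightrightarrows3\rightrightarrows4,\ \ 3\rightrightarrows5; & x_1x_1'=x_3^2+x_2x_4'x_5,\\[1mm]
\mu_2: & 1\to2\to4,\ \ 2\to5,\ \ 4\rightrightarrows1\rightrightarrows3\rightrightarrows4,\ \ 3\rightrightarrows5\rightrightarrows1; & x_2z_4=x_4'x_5+x_1'.
\end{array}
\]
This gives the formula for $z_4$. Let $t$ be the last seed. Its variables are $x_1',z_4,x_3,x_4',x_5$, of total degrees $1,0,1,0,1$, and its quiver contains $1\rightrightarrows3\rightrightarrows5\rightrightarrows1$.

Mutating $Q$ at $3$ reverses the triangle $\{1,2,3\}$ and changes no other arrow. The result is $Q$ relabelled by the permutation $(1\,2)(4\,5)$. Hence $z_5$ is obtained from $z_4$ by exchanging $x_1$ with $x_2$ and $x_4$ with $x_5$, and replacing $x_3$ by $(x_1^2+x_2^2)/x_3$. It lies in a cluster with $x_4$, because the vertex $4$ has not been mutated.
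\end{proof}

\begin{lemma}\label{lem:F}
For any choice of frozen variables,
\[
z_4=c\,\frac{x_5}{x_4}\,F_4(\hat y),\qquad z_5=c'\,\frac{x_4}{x_5}\,F_5(\hat y),
\]
where $c,c'$ are Laurent monomials in the frozen variables and
\begin{align*}
F_4&=1+y_4\,(1+y_1+y_1y_2)+y_1y_2y_4^2,\\
F_5&=1+y_5\,\bigl(1+y_2(1+y_3)^2+y_1y_2y_3^2\bigr)+y_1y_2y_3^2y_5^2 .
\end{align*}
The $g$-vectors of $z_4$ and $z_5$ are $\e_5-\e_4$ and $\e_4-\e_5$.
\end{lemma}

\begin{proof}
Take principal coefficients on the subquiver $1\rightrightarrows2\to4\to1$. The three exchange relations leading to $z_4$ become
\[
x_4x_4'=x_1+y_4x_2,\qquad x_1x_1'=y_1y_4+x_2x_4',\qquad x_2z_4=y_1y_2y_4x_4'+x_1'.
\]
Setting $x_1=x_2=x_4=1$ shows that $F_4$ is the $F$-polynomial of $z_4$. By \eqref{eq:yhat} and \eqref{eq:z}, in $\A(Q)$ we have $z_4=(x_5/x_4)F_4(\hat y)$. So the $g$-vector is $\e_5-\e_4$, and the first formula follows from \eqref{eq:sep}.

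Now apply the first formula in the seed obtained by mutating at $3$, with the relabelling of Lemma \ref{lem:seed}. We must replace $x_5/x_4$ by $x_4/x_5$ and, by \eqref{eq:ymut}, the arguments $y_1,y_2,y_4$ of $F_4$ by
\[
\hat y_2'=\hat y_2(1+\hat y_3)^2,\qquad \hat y_1'=\hat y_1\hat y_3^2(1+\hat y_3)^{-2},\qquad \hat y_5'=\hat y_5 .
\]
This gives the second formula. Taking principal coefficients in it, we read off the $g$-vector of $z_5$, since $F_5$ has constant term $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:zero}]
Let $u$ be a cluster variable with initial $g$-vector $g$. By \eqref{eq:deg}, $\deg u=g_1+g_2+g_3$, which is nonnegative by Lemma \ref{lem:markov}. Hence $\A(Q)_0$ is generated by the cluster variables with $\deg u=0$.

Let $u$ be one of these. Lemma \ref{lem:markov} gives $g=g_4\e_4+g_5\e_5$. We compute the total degree of $u$ twice, in the initial seed and in the seed $t$ of Lemma \ref{lem:seed}:
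\[
g_4+g_5=\operatorname{Deg}u=g^t_1+g^t_3+g^t_5\ge0 .
\]
The inequality is Lemma \ref{lem:markov} for the triangle $\{1,3,5\}$. By Lemmas \ref{lem:seed} and \ref{lem:F}, $g$ is therefore the $g$-vector of the cluster monomial
\[
x_4^{g_4}x_5^{g_5}\ \text{ if } g_4,g_5\ge0,\qquad
z_4^{-g_4}x_5^{g_4+g_5}\ \text{ if } g_4<0,\qquad
z_5^{-g_5}x_4^{g_4+g_5}\ \text{ if } g_5<0 .
\]
By Theorem \ref{thm:known}(i), $u$ equals this monomial. Conversely, \eqref{eq:z} shows that $x_4,x_5,z_4,z_5$ have degree zero and are symmetric in $x_1$ and $x_2$.
\end{proof}

\section{The classical limit}\label{s:limit}

\subsection{The main theorem}

\begin{theorem}\label{thm:main}
Let $\Lambda$ be compatible with $\tilde B$, and assume one of the following.
\begin{itemize}
\item[(a)] The mutable quiver is $Q$. The frozen variables, and the subset of them that is inverted, are arbitrary.
\item[(b)] The mutable quiver contains $Q$ as a full subquiver, the coefficients are principal, and they are not inverted.
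\end{itemize}
Then $\{z_4,z_5\}\notin\A\otimes\Q$. The quantum cluster variables corresponding to $z_4$ and $z_5$ do not commute in $\bigl(\A_v/(v-1)\A_v\bigr)\otimes\Q$. In particular, the map \eqref{eq:limit} is not injective.
\end{theorem}

\begin{proof}
The second assertion follows from the first by Lemma \ref{lem:semi}, and the third follows because $\A$ is commutative. We prove the first.

We begin by constructing a ring homomorphism $\pi$ with $\pi(\A)\subseteq\A(Q)$. In case (a), let $\pi$ set all frozen variables equal to $1$. In case (b), $\A$ lies in the subring of $\T$ of elements that are polynomial in the $y_j$. On this subring let $\pi$ be given by
\[
y_i\mapsto1,\quad x_i\mapsto x_i\quad(i\in Q),\qquad\qquad y_j\mapsto0,\quad x_j\mapsto1\quad(j\notin Q).
\]
By \eqref{eq:sep} and Theorem \ref{thm:known}(ii) and (iii), $\pi$ sends each cluster variable to a cluster monomial of $Q$. In both cases $\pi$ sends $\hat y_1,\dots,\hat y_5$ to the monomials \eqref{eq:yhat}.

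We now apply Lemma \ref{lem:F}, regarding all vertices outside $Q$ as frozen. It gives
\[
z_4=x^hF_4(\hat y),\qquad z_5=x^{h'}F_5(\hat y),
\]
where $h,h'\in\Z^m$ restrict on $Q$ to $\e_5-\e_4$ and $\e_4-\e_5$. In case (b) the monomials $x^h$ and $x^{h'}$ involve no $y_j$, by \eqref{eq:sep}. So $\pi(x^{h+h'})=1$ in both cases.

Since $Q$ is connected, the diagonal entries of $D$ at its vertices have a common value $d>0$. Let $e,e'$ be integer vectors supported on $Q$. Compatibility gives $\Lambda(\tilde Be,w)=d\,e\cdot w$ for every $w\in\Z^m$. With $\lambda=\Lambda(h,h')$ we obtain
\begin{equation}\label{eq:bracket}
\{x^h\hat y^{e},\,x^{h'}\hat y^{e'}\}
=\bigl(\lambda+d\,(e_4-e_5+e'_4-e'_5+e\cdot Be')\bigr)\,x^{h+h'}\hat y^{e+e'} .
\end{equation}
It follows that $f=\pi\{z_4,z_5\}$ is defined and is homogeneous with $\deg f=0$. By Theorem \ref{thm:zero}, it suffices to show that $f$ is not self-dual.

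The exponents of $x_1$ and $x_2$ in the images under $\pi$ of the monomials of $F_4(\hat y)$ and $F_5(\hat y)$ are the following.
\[
\begin{array}{c|ccccc}
F_4&1&y_4&y_1y_4&y_1y_2y_4&y_1y_2y_4^2\\\hline
x_1&0&-1&-1&1&0\\
x_2&0&1&-1&-1&0
\end{array}
\]
\[
\begin{array}{c|ccccccc}
F_5&1&y_5&y_2y_5&y_2y_3y_5&y_2y_3^2y_5&y_1y_2y_3^2y_5&y_1y_2y_3^2y_5^2\\\hline
x_1&0&1&3&1&-1&-1&0\\
x_2&0&-1&-1&1&3&1&0
\end{array}
\]
Exactly one pair of monomials contributes to the power $x_1^4$ in $f$, namely $e=\e_1+\e_2+\e_4$ and $e'=\e_2+\e_5$. Both have coefficient $1$. Here $e_4-e_5+e_4'-e_5'=0$, and $Be'$ restricts on $Q$ to $(3,-1,-2,-1,1)$, so that $e\cdot Be'=1$.

Exactly one pair contributes to $x_2^4$, namely $e=\e_4$ and $e'=\e_2+2\e_3+\e_5$, again with coefficients $1$. Here too $e_4-e_5+e_4'-e_5'=0$, and $Be'$ restricts to $(-1,3,-2,-1,1)$, so that $e\cdot Be'=-1$.

By \eqref{eq:bracket}, the two corresponding terms of $f$ are
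\[
(\lambda+d)\,\frac{x_1^4x_5}{x_2^2x_3^2x_4}\qquad\text{and}\qquad(\lambda-d)\,\frac{x_2^4x_5}{x_1^2x_3^2x_4}.
\]
The involution $\sigma$ exchanges the two monomials, and their coefficients differ by $2d\neq0$. Hence $f$ is not self-dual.
\end{proof}

\begin{remark}
Summing \eqref{eq:bracket} over all pairs gives, in the notation of Example \ref{ex:split},
\[
\pi\{z_4,z_5\}=\lambda\,z_4z_5+d\,\frac{\ell_1^2-\ell_2^2}{x_4x_5}.
\]
Multiplication in $\A(Q)$ produces the sum $\ell_1^2+\ell_2^2$, while the bracket produces the difference.
\end{remark}

\subsection{Deformations and categorification}

\begin{corollary}\label{cor:flat}
Under the hypotheses of Theorem \ref{thm:main}, there is no $\Z[v^{\pm1}]$-algebra $R$ without $(v-1)$-torsion such that $R/(v-1)R\cong\A$ and the initial variables $x_i$ have lifts $\xi_i\in R$ with $\xi_i\xi_j=v^{2\Lambda_{ij}}\xi_j\xi_i$.
\end{corollary}

\begin{proof}
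Suppose that $R$ exists. As $R/(v-1)R$ is commutative, the operation $(r,r')\mapsto(rr'-r'r)/(v-1)$ induces a biderivation of $\A$ with values in $\A$. It sends $(x_i,x_j)$ to $2\Lambda_{ij}x_ix_j$. A biderivation of $\A$ extends uniquely to the fraction field $\Q(x_1,\dots,x_m)$, where it is determined by its values on the $x_i$. So it is twice the compatible bracket, and $2\{z_4,z_5\}\in\A$. This contradicts Theorem \ref{thm:main}.
\end{proof}

\begin{remark}\label{rem:cat}
Consider a graded monoidal category of finite length objects in which $M\otimes N$ and $N\otimes M$ always have the same composition factors up to grading shifts. The categories of graded modules over quiver Hecke algebras used in \cite{KKKO} are of this kind. The Grothendieck ring of such a category becomes commutative at $v=1$. By Theorem \ref{thm:main} it is never isomorphic, as a $\Z[v^{\pm1}]$-algebra, to one of our quantum cluster algebras. No assumption on the simplicity of cluster monomials is needed for this conclusion.
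\end{remark}

\section{Cluster algebras from surfaces}\label{s:surface}

\subsection{The quantum cluster algebra of a surface with a lamination}

Let $\Sigma$ be an oriented surface with marked points on its boundary, at least one on each boundary component. The word \emph{arc} will mean a simple arc, and will include the boundary segments. We use the following properties of Muller's skein algebra $\Sk(\Sigma)$ \cite{M2}.
\begin{itemize}
\item It is a free $\Z[v^{\pm1}]$-module, with a basis $[C]$ indexed by the isotopy classes of simple multicurves without contractible components. It is graded by the number of endpoints at each marked point.
\item The product is superposition. A crossing equals $v^2$ times one of its smoothings plus $v^{-2}$ times the other, and the two weights are exchanged when the crossing is switched.
\item The arcs of a triangulation form a quantum seed, with the boundary segments frozen. Flips are mutations, and the remaining arcs are the quantum cluster variables.
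\end{itemize}

Let $L$ be a lamination consisting of curves that join unmarked boundary points. For an internal arc $\gamma$, let $\ell(\gamma)$ be its minimal intersection number with $L$. For a boundary segment, let $\ell(\gamma)$ be the number of endpoints of $L$ on it. Introduce a central variable $t$, and put
\[
X_\gamma=t^{\ell(\gamma)/2}\,[\gamma]\ \in\ \Sk(\Sigma)[t^{1/2}].
\]
In a quadrilateral with diagonals $\gamma,\gamma'$ and consecutive sides $\gamma_1,\dots,\gamma_4$ we have
\[
\ell(\gamma)+\ell(\gamma')=\max\bigl(\ell(\gamma_1)+\ell(\gamma_3),\ \ell(\gamma_2)+\ell(\gamma_4)\bigr).
\]
Half the difference of the two sums on the right is, up to sign, the shear coordinate of $L$ at $\gamma$, and shear coordinates mutate as a row of the extended exchange matrix \cite{FT}. The $X_\gamma$ therefore satisfy the quantum exchange relations for the matrix extended by this row, with $t$ as the new frozen variable and with $\Lambda$ extended by zero. Thus the subalgebra $\A_v(\Sigma,L)$ generated by $t$ and all the $X_\gamma$ is a quantum cluster algebra with no frozen variable inverted. We write $\A(\Sigma,L)$ for the corresponding cluster algebra. Both are graded by $\deg t=2$ and $\deg X_\gamma=2+\ell(\gamma)$.

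\subsection{The sphere with four holes}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.5]
\draw[thick] (0,0)--(5,0);
\draw[thick,blue] (1,-1)--(1,0) arc(180:0:1.5) arc(0:-180:0.5) arc(0:180:0.5)--(2,-1);
\foreach \i in {1,2,3,4}{\fill (\i,0) circle(1.1pt);}
\node[above left] at (1,0){$p_1$};
\node[above left] at (2,0){$p_2$};
\node[below left] at (3,0){$p_3$};
\node[above right] at (4,0){$p_4$};
\node[below] at (0.4,0){$\alpha_0$};
\node[below] at (1.5,0){$\alpha_1$};
\node[below] at (2.4,0){$\alpha_2$};
\node[above] at (3.5,0){$\alpha_3$};
\node[below] at (4.6,0){$\alpha_4$};
\node[blue,left] at (1,-0.7){$\beta_0$};
\node[blue,above] at (2.5,1.5){$\beta_1$};
\node[blue,below] at (3.5,-0.5){$\beta_2$};
\node[blue,above] at (2.5,0.5){$\beta_3$};
\node[blue,right] at (2,-0.7){$\beta_4$};
\end{tikzpicture}
\caption{The arc $\alpha$ passes through $p_1,p_2,p_3,p_4$, and the arc $\beta$ through $p_1,p_4,p_3,p_2$.}\label{fig}
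\end{figure}

\begin{definition}\label{def:surface}
Let $G=\alpha\cup\beta$ be the plane graph of Figure \ref{fig}. Let $\Sigma$ be a regular neighbourhood of $G$ with the four ends of $\alpha$ and $\beta$ on its outer boundary. It is a sphere with four boundary components. Mark these four ends, and one point on each of the three inner boundary components. Let $L$ be the union of six curves, each cutting across the band around one of the edges $\alpha_1,\alpha_2,\alpha_3,\beta_1,\beta_2,\beta_3$.
\end{definition}

The lamination $L$ cuts $\Sigma$ into four disks, one around each point $p_i$.

\begin{theorem}\label{thm:surface}
The elements $X_\alpha$ and $X_\beta$ do not commute in the classical limit of $\A_v(\Sigma,L)$, even after tensoring with $\Q$. The graded components of $\A_v(\Sigma,L)$ have finite rank, and
\[
\dim_{\Q(v)}\bigl(\A_v(\Sigma,L)_{10}\otimes\Q(v)\bigr)>\dim_\Q\bigl(\A(\Sigma,L)_{10}\otimes\Q\bigr).
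\]
\end{theorem}

We need some notation and one lemma. The four edges at $p_i$ can be joined in pairs in three ways, the crossing $\times$ and two smoothings $0$ and $1$:
\[
\begin{array}{c|c|c|c}
&\times&0&1\\\hline
p_1&\alpha_0\alpha_1,\ \beta_0\beta_1&\alpha_0\beta_0,\ \alpha_1\beta_1&\alpha_0\beta_1,\ \alpha_1\beta_0\\
p_2&\alpha_1\alpha_2,\ \beta_3\beta_4&\alpha_1\beta_4,\ \alpha_2\beta_3&\alpha_1\beta_3,\ \alpha_2\beta_4\\
p_3&\alpha_2\alpha_3,\ \beta_2\beta_3&\alpha_2\beta_3,\ \alpha_3\beta_2&\alpha_2\beta_2,\ \alpha_3\beta_3\\
p_4&\alpha_3\alpha_4,\ \beta_1\beta_2&\alpha_4\beta_1,\ \alpha_3\beta_2&\alpha_3\beta_1,\ \alpha_4\beta_2
\end{array}
\]
Each $s\in\{\times,0,1\}^4$ defines a system of curves $C_s$. Its components project to reduced paths and cyclically reduced loops in $G$, and $G$ is a deformation retract of $\Sigma$. Hence the sixteen multicurves $C_s$ with $s\in\{0,1\}^4$ have no contractible components and are pairwise non-isotopic. Put
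\[
C=C_{0000},\qquad C'=C_{0010}.
\]

\begin{lemma}\label{lem:equal}
For every $R\in\A_v(\Sigma,L)$, the coefficients of $t^3[C]$ and $t^3[C']$ in $R$ are equal at $v=1$.
\end{lemma}

\begin{proof}
We may assume that $R$ is a monomial in the generators, and that one of the two coefficients is nonzero at $v=1$. The grading by endpoints forces $R=t^kX_{\gamma}X_{\gamma'}$, where the endpoints of $\gamma$ and $\gamma'$ are the four ends of $G$. Comparing powers of $t$ gives $\ell(\gamma)+\ell(\gamma')=6-2k$.

Represent $\gamma$ and $\gamma'$ by simple curves that meet $L$ in $\ell(\gamma)$ and $\ell(\gamma')$ points, pushing boundary segments into the interior. Both $C$ and $C'$ meet each of the six components of $L$ once, and the skein relations preserve intersection numbers modulo $2$. So $\gamma\cup\gamma'$ meets each component an odd number of times. It follows that $k=0$ and that each component is met exactly once.

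In each of the four disks, $\gamma\cup\gamma'$ now consists of two chords. After an isotopy we have $\gamma\cup\gamma'=C_s$ for some $s\in\{\times,0,1\}^4$. The system $C_s$ has no closed component, and at each crossing the two chords belong to different arcs. At $v=1$, the element $R$ is $t^3$ times the sum of the multicurves obtained by smoothing the crossings of $C_s$ in all ways. Since $C$ or $C'$ is among them, we have $s_1,s_2,s_4\in\{\times,0\}$. If $s_3=\times$, both $C$ and $C'$ occur with coefficient $1$. It remains to exclude $s_3\in\{0,1\}$.

Let $i\in\{1,2,4\}$. No strand of $C_s$ can leave $p_i$ and return to it along two edges that are joined by the smoothing $0$ at $p_i$. Indeed, such a strand would close up if $s_i=0$, and would belong to a curve crossing itself if $s_i=\times$. But a strand of this kind exists in each of the following cases.
\begin{itemize}
\item If $s_3=0$, take $\alpha_2\beta_3$ at $p_2$.
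\item If $s_3=1$ and $s_2=0$, take $\beta_2\alpha_2\beta_3\alpha_3$ at $p_4$.
\item If $s_3=1$ and $s_4=0$, take $\alpha_2\beta_2\alpha_3\beta_3$ at $p_2$.
\item If $s_3=1$ and $s_2=s_4=\times$, take $\alpha_1\alpha_2\beta_2\beta_1$ at $p_1$.
\end{itemize}
These cases are exhaustive, so $s_3=\times$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:surface}]
The arcs $\alpha$ and $\beta$ have no common endpoint, and $\ell(\alpha)=\ell(\beta)=3$. The skein relations give
\[
X_\alpha X_\beta-X_\beta X_\alpha=t^3\sum_{s\in\{0,1\}^4}\bigl(v^{2a(s)}-v^{-2a(s)}\bigr)[C_s],
\]
where $a(s)$ is the number of smoothings of weight $v^2$ in $s$ minus the number of those of weight $v^{-2}$. Write the right hand side as $(v-1)H$. At $v=1$, the coefficient of $t^3[C_s]$ in $H$ is $4a(s)$. The multicurves $C$ and $C'$ differ at a single crossing, so their values of $a$ differ by $2$. By Lemma \ref{lem:equal}, no nonzero integer multiple of $H$ lies in $\A_v(\Sigma,L)$. Since the skein algebra is torsion-free, this proves the first assertion.

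As $L$ cuts $\Sigma$ into disks, there are only finitely many arcs with a given value of $\ell$. Hence each graded component of $\A_v(\Sigma,L)$ is finitely generated. Let $M=\A_v(\Sigma,L)_{10}\otimes\Q$. This is a finitely generated torsion-free module over $\Q[v^{\pm1}]$, so it is free, and its rank is $\dim_\Q M/(v-1)M$. The map \eqref{eq:limit} sends $M/(v-1)M$ onto $\A(\Sigma,L)_{10}\otimes\Q$. Its kernel contains the class of $X_\alpha X_\beta-X_\beta X_\alpha$, which has degree $10$ and is nonzero by the first assertion. The inequality follows.
\end{proof}

\end{document}
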